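# Chains, conformal geodesics and total torsion in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marugame proved that the chains and null chains of the twistor CR manifold of a Riemannian conformal 3-manifold correspond to conformal geodesics, and that these are the critical curves of total torsion. We extend the correspondence to every dimension n ≥ 3 and every signature, with no curvature assumption, and find all lifts of non-null conformal geodesics explicitly. We show that conformal geodesics are the critical curves of a group-valued holonomy functional if and only if the Weyl tensor vanishes, and we classify all such functionals. Finally, we extend both the correspondence and the scalar variational principle to quaternionic contact manifolds.

## 1. Introduction

### Previous results

Let Σ be a conformal 3-manifold of Riemannian signature. Its unit tangent bundle carries LeBrun's twistor CR structure. Marugame [M, Theorems 1.1 and 1.2] proved the following.

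* **(M1)** Every chain or null chain projects to a point or a conformal geodesic. Every conformal geodesic has a unique lift to a chain or null chain through each point of the fibre.
* **(M2)** Conformal geodesics are exactly the critical curves of the total torsion.

Kruglikov, Matveev and Steneker [KMS] proved (M2) independently. The Euclidean case is due to Barros and Ferrández [BF], and the first variation of total torsion appears in [CKPP].

In dimension n ≥ 4, Kruglikov [K] proved that conformal geodesics have no classical scalar Lagrangian. The principle of Dunajski and Kryński [DK] holds in all dimensions, but it restricts the class of variations. Kruglikov asks which distinguished curves of parabolic geometries are variational. Known examples are CR chains [CMMM] and Lagrangian contact chains [MFMZ]. Marugame asks how distinguished curves correspond under other Fefferman-type constructions. I know of no previous extension of (M1) beyond dimension three.

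### New results

Let (Σ,[g]) have dimension n ≥ 3 and signature (n₊,n₋), with n₊ ≥ 1. Write P and W for the Schouten and Weyl tensors. Put
$$\pi:S=\{v\in T\Sigma: g(v,v)=1\}\to\Sigma,\qquad Q_v=v^\perp .$$
Define 1-forms θ, ξ, ν on S, with values in ℝ, Q, Q respectively, by
$$d\pi=\theta\,v+\xi,\qquad \nu=\nabla v .$$
The contact distribution ker θ, together with the isomorphism (ξ,ν): ker θ → ℝ²⊗Q, is the *Lie contact structure* of Sato and Yamaguchi [SY]. In signature (3,0) it is the twistor CR structure. Its chains and null chains are defined in §3.

For a non-null curve x, let T be the unit tangent, ε = g(T,T) = ±1, a = ∇_T T, and ∇^⊥ the normal connection. The curve is an unparametrized *conformal geodesic* if
$$E:=\nabla^\perp_Ta-\varepsilon P(T)^\perp=0 .$$
A field v = λT + w along x, with w ⊥ T, is *Fermi–Walker parallel* if λ is constant and ∇^⊥_T w = 0.

**Theorem A.** *Let (Σ,[g]) be as above, with arbitrary curvature.*

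1. *Every chain projects to a non-null conformal geodesic or to a null geodesic. The same holds for every null chain whose projection is not a point.*
2. *Let x be a non-null curve. A lift (x,v) is a chain or a null chain if and only if x is a conformal geodesic and v is Fermi–Walker parallel. It is a chain if g(v,T) ≠ 0 and a null chain if g(v,T) = 0.*

*In particular, a non-null conformal geodesic has exactly one such lift through each point of the fibre. A spacelike curve is a conformal geodesic if and only if its tangent lift (x,T) is a chain.*

Signature (3,0) gives (M1).

For the next theorem, curves are spacelike. Timelike curves are covered by replacing g with −g. Let 𝒜 be a principal connection, with any Lie structure group K, over an open set Ω ⊂ S. Let Hol_𝒜(x) be its parallel transport along the tangent lift of x. Call x *critical* if the derivative of Hol_𝒜 vanishes for all variations fixing the endpoints and the tangent directions there. There are two basic examples.

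* For the projected connection ∇^⊥ on Q, this is the *normal holonomy* of x. It is conformally invariant. In signature (3,0) it is the total torsion.
* For K = ℝ, these are the actions of Lagrangians that are affine in the second derivatives. Indeed, for graphs y = y(t), the Lagrangian f₀(t,y,ẏ) + Σ f_j(t,y,ẏ)ÿ^j corresponds to the 1-form f₀dt + Σ f_j dẏ^j. The classical inverse problem for third-order systems reduces to such Lagrangians [KMS, Proposition 1], [K, §2].

For z ∈ Q_v, let W_v(z) ∈ 𝔰𝔬(Q_v) be the map w ↦ (W(v,z)w)^⊥. Let ω^⊥ be the connection form of ∇^⊥ in a local orthonormal frame of Q.

**Theorem B.**

1. *A curve is critical for the normal holonomy if and only if it is a conformal geodesic and W_T = 0 along it.*
2. *Let Ω be connected. Suppose that every conformal geodesic with tangent lift in Ω is critical for Hol_𝒜. Then locally, in a suitable gauge,*
$$\mathcal A=\rho(\omega^\perp)+\gamma(\xi),$$
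*where ρ: 𝔰𝔬(n₊−1,n₋) → 𝔨 is a Lie algebra homomorphism and γ is a section of Q\*⊗𝔨. The term γ(ξ) vanishes on tangent lifts. If ρ = 0, every curve is critical. If ρ ≠ 0, then W = 0 on π(Ω), and the critical curves are exactly the conformal geodesics.*

*Consequently, conformal geodesics are exactly the critical curves of some holonomy functional if and only if W = 0.*

Since W = 0 in dimension three, Theorem B contains (M2). It also extends (M2), with unrestricted variations, to conformally flat manifolds of every dimension.

The case K = ℝ has two further consequences. For n = 3, on every curved background, the torsion Lagrangian is locally unique in the above class, up to a constant factor and a total derivative. (For flat ℝ³, compare the computation in [K, §2].) For n ≥ 4, every homomorphism 𝔰𝔬(n₊−1,n₋) → ℝ vanishes, so we recover the unparametrized case of Kruglikov's theorem.

There is a second higher-dimensional family, in which the twistor space is still CR and the functional is still scalar. Let M be a quaternionic contact (qc) manifold of dimension 4k+3, k ≥ 1, with distribution 𝒟 of corank three. As usual, assume Duchemin's integrability condition when k = 1. Let Z → M be Biquard's twistor CR manifold [B], an S²-bundle. The setting of [M] is the case k = 0 of this construction. We call the distinguished curves of M of type 𝔤₋₂ *qc circles*.

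**Theorem C.** *For every such M, with arbitrary curvature, the following hold.*

1. *Every chain or null chain of Z projects to a point or a qc circle.*
2. *Every qc circle has a unique lift to a chain or null chain through each point of the fibre. The lift is a null chain exactly for the points of one great circle.*
3. *A curve nowhere tangent to 𝒟 is a qc circle if and only if it is critical, under all compactly supported variations, for the invariant real-valued functional (16) below.*

## 2. Tractors and curves

We write (y∧z)w = g(z,w)y − g(y,w)z, and use the same notation for other inner products. The curvature of g is
$$R(y,z)=W(y,z)+y\wedge Pz+Py\wedge z .$$

### Conformal tractors

We use the standard tractor bundle [BEG]. A metric g splits it as 𝒯 = ℝY ⊕ TΣ ⊕ ℝX. The tractor metric h restricts to g on TΣ. The vectors X and Y are null and orthogonal to TΣ, and h(X,Y) = 1. The tractor connection is
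$$\bar\nabla_yX=y,\qquad \bar\nabla_y\mu=\nabla_y\mu-P(y,\mu)X-g(y,\mu)Y,\qquad \bar\nabla_yY=Py. \tag{1}$$
Its curvature κ satisfies
$$\kappa(y,z)X=0,\qquad \kappa(y,z)\mu\equiv W(y,z)\mu \pmod X. \tag{2}$$
A prime denotes the tractor derivative along a curve. The next lemma is essentially known [BEG, GST].

**Lemma 1.** *Let x be a regular curve and put O = ⟨X,X′,X″⟩.*

(a) *O is nondegenerate of rank three wherever g(ẋ,ẋ) ≠ 0.*

(b) *The curve is a null geodesic if and only if ⟨X,X′⟩ is totally null and parallel.*

(c) *If x is non-null, then O^⊥ consists of the tractors ŵ = w + εg(w,a)X with w ⊥ T. In arc length,*
$$\hat w'=\widehat{\nabla^\perp_Tw}+\varepsilon g(w,E)X. \tag{3}$$
*Hence O is parallel if and only if x is a conformal geodesic.*

*Proof.* By (1), X′ = ẋ and X″ = ∇_ẋẋ − P(ẋ,ẋ)X − g(ẋ,ẋ)Y. This gives (b). The Gram determinant of X, X′, X″ is −g(ẋ,ẋ)³, which gives (a).

In arc length, O = ⟨X, T, a − εY⟩, and the description of O^⊥ follows. Formula (3) follows from (1) and ∇_T w = ∇^⊥_T w − εg(w,a)T. Since X ∉ O^⊥, the bundle O^⊥ is parallel exactly when E = 0. ∎

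### Distinguished curves

In a parabolic geometry with Cartan connection ω, a regular curve has *type* A ∈ 𝔤₋ if locally, up to reparametrization, it is the projection of a flow line of ω⁻¹(A). Regard points of the Cartan bundle as adapted tractor frames, and trivialize the tractor bundle along the curve by parallel transport. Such a flow line is then a curve of adapted frames u₀exp(tA). So a curve has type A exactly when its tautological tractor subspace moves as in the homogeneous model.

### CR chains

Consider a nondegenerate integrable CR manifold. Locally it has a standard tractor bundle with Hermitian form h_ℂ and a complex null line subbundle. Čap and Gover [CG, §2] proved that the Fefferman space is locally the space of real lines in this subbundle. They also proved that its normal conformal tractor bundle and connection are the pullbacks of the CR ones, with metric Re h_ℂ.

As in [M], chains and null chains are the projections of non-vertical null geodesics of the Fefferman space. By Lemma 1(b), they are locally the nonconstant curves whose tautological line is
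$$(p+tw)\mathbb C,\qquad p,w\text{ parallel},\quad h_{\mathbb C}(p,p)=h_{\mathbb C}(w,w)=\operatorname{Re}h_{\mathbb C}(p,w)=0. \tag{4}$$
The circle action is generated by p ↦ pi. So (4) is a chain if h_ℂ(p,w) ≠ 0, and a null chain otherwise. Equivalently, chains are the curves of type A ∈ 𝔤₋₂∖{0}, and null chains are those of type A ∈ 𝔤₋₁∖{0} with A null for the Levi form.

## 3. Proof of Theorem A

### The Lie contact Cartan connection

Lie contact structures of signature (n₊−1,n₋) are equivalent to regular normal parabolic geometries modelled on the totally null 2-planes in V = ℝ^{n₊+1,n₋+2}. See [CS, Proposition 4.2.5] and [Z].

Choose null vectors p₁, p₂, q₁, q₂ with h(p_i,q_j) = δ_ij and all other products zero. Let Π₀ = ⟨p₁,p₂⟩, and let V₀ be the orthogonal complement of these four vectors. Then
$$\mathfrak g_{-2}=\mathbb R\,q_2\wedge q_1,\qquad \mathfrak g_{-1}=V_0\wedge\langle q_1,q_2\rangle\cong\operatorname{Hom}(\Pi_0,V_0),\qquad \mathfrak p_+=\Pi_0\wedge\Pi_0^\perp .$$
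*Chains* are the curves of type A ∈ 𝔤₋₂∖{0}, as in [Z]. We define *null chains* as the curves of type A ∈ 𝔤₋₁ with A of rank one.

In signature (3,0), the isomorphism 𝔰𝔬(4,2) ≅ 𝔰𝔲(2,2) identifies this geometry with the twistor CR geometry [SY]. The Levi form of a vector (ξ,ν) is a nonzero multiple of det(v,ξ,ν), so "rank one" means "nonzero and Levi-null". By §2, our definitions then agree with those of [M].

On S, let
$$\mathcal V=\pi^*\mathcal T\oplus\mathbb Re,\qquad e\perp\pi^*\mathcal T,\quad h(e,e)=-1,\quad\bar\nabla e=0,$$
and consider the totally null subbundle
$$\Pi=\langle X,\ v+e\rangle .$$
It is conformally invariant, because a spacelike ray determines a unit vector in X^⊥/ℝX.

In Riemannian signature, the Lie contact Cartan connection of S was studied by Sato and Yamaguchi [SY] and by Miyaoka [Mi]. We claim no novelty for the next proposition in that signature.

**Proposition 2.** *The triple (𝒱,Π,∇̄) defines the regular normal Cartan connection of the Lie contact structure of S.*

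*Proof.* For ζ ∈ TS, formula (1) gives
$$\bar\nabla_\zeta X=\theta(\zeta)v+\xi(\zeta),\qquad \bar\nabla_\zeta(v+e)\equiv\nu(\zeta)-\theta(\zeta)Y\pmod X. \tag{5}$$
Let A_ζ ∈ 𝔰𝔬(𝒱)/𝔰𝔱𝔞𝔟(Π) be defined by A_ζσ ≡ ∇̄_ζσ mod Π, for sections σ of Π. By (5), ζ ↦ A_ζ is injective. Both bundles have rank 2n−1, so it is an isomorphism. Thus ∇̄ induces a Cartan connection on the frames adapted to Π.

Again by (5), A_ζΠ ⊂ Π^⊥ exactly when θ(ζ) = 0. In that case A_ζ: Π → Π^⊥/Π ≅ Q has components (ξ(ζ),ν(ζ)). So the underlying structure is the one described in §1.

The curvature is π\*κ, which annihilates X and e. Being skew, it therefore maps Π into Π^⊥. Hence it has no 𝔤₋₂ component, and the connection is regular.

For normality, identify T\*S with Π∧Π^⊥ using half the trace form, ⟨A, b∧b̃⟩ = h(Ab,b̃). For y ∈ TΣ put
$$Z_y=X\wedge\bigl(y+g(y,v)e\bigr).$$
The second factor is orthogonal to X and to v+e, so Z_y ∈ Π∧Π^⊥. By (5), ⟨A_ζ,Z_y⟩ = g(π_\*ζ,y). Thus Z_y represents the pullback of g(y,·).

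Take g-dual bases (e_i), (e^i) of TΣ, and write Z^i = Z_{e^i} and κ_ij = κ(e_i,e_j). The curvature is ½Σ Z^i∧Z^j⊗κ_ij. The Kostant codifferential is
$$\partial^*(Z\wedge\tilde Z\otimes A)=-\tilde Z\otimes[Z,A]+Z\otimes[\tilde Z,A]-[Z,\tilde Z]\otimes A .$$
The Z^i commute, because X∧X^⊥ is abelian. Using (2) and κ_ij e = 0, we obtain
$$\partial^*(\pi^*\kappa)=\sum_{i,j}Z^j\otimes[\kappa_{ij},Z^i]=\sum_jZ^j\otimes\Bigl(X\wedge\sum_iW(e_i,e_j)e^i\Bigr)=0,$$
since W is trace-free. ∎

### Chains as parallel subbundles

**Lemma 3.** *A regular curve in S is a chain if and only if Π lies in a parallel subbundle U ⊂ 𝒱 along it such that*

(i) *U has rank four and signature (2,2).*

*Along a null chain there are parallel subbundles ℓ and U, with ℓ a line and ℓ ⊂ Π ⊂ U, such that Π/ℓ is an immersed curve in ℙ(U/ℓ) and one of the following holds:*

(ii) *U has rank four and radical ℓ;*

(iii) *U is totally null of rank three.*

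*Conversely, a regular curve with parallel ℓ and U satisfying ℓ ⊂ Π ⊂ U and (ii) is a null chain.*

*Proof.* Work in a parallel trivialization. For A = q₂∧q₁,
$$\exp(tA)\Pi_0=\langle p_1+tq_2,\ p_2-tq_1\rangle. \tag{6}$$
After a change of basis, a rank-one element of 𝔤₋₁ is A = b∧q₁ with 0 ≠ b ∈ V₀. Then
$$\exp(tA)\Pi_0=\bigl\langle p_1+tb-\tfrac12t^2h(b,b)q_1,\ p_2\bigr\rangle. \tag{7}$$
Let U be the span of these planes and, in (7), let ℓ = ℝp₂ be their intersection. Both are determined by any subinterval, so they are well defined along the whole curve. Formula (6) gives (i). Formula (7) gives (ii) if h(b,b) ≠ 0, and (iii) otherwise.

For the converses, note that Π(t) is an immersed curve of planes by (5). In case (i), complete a basis p₁, p₂ of Π(t₀) to a basis p₁, p₂, q₁, q₂ of U as above. Nearby totally null planes in U are graphs of skew 2×2 matrices, so they are exactly the planes (6).

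In case (ii), choose a complement U₁ to ℓ in U. It is nondegenerate. Let p₂ span ℓ and let p₁ span Π(t₀)∩U₁. Complete p₁ to a basis p₁, b, q₁ of U₁, with q₁ null, h(p₁,q₁) = 1 and b ⊥ p₁,q₁. Choose a null q₂ ∈ U₁^⊥ with h(p₂,q₂) = 1. The nearby totally null planes between ℓ and U are then exactly the planes (7). ∎

*Proof of Theorem A(1).* Take U from Lemma 3 and put U₀ = U∩e^⊥ ⊂ 𝒯. Since v+e ∈ U, this is a parallel hyperplane in U, and Π∩U₀ = ℝX. In particular, O ⊂ U₀.

Consider first a chain. Then θ ≠ 0 along it, so ẋ ≠ 0.

* Suppose U₀ is nondegenerate. It has rank three, so it contains no totally null plane. Hence g(ẋ,ẋ) = h(X′,X′) never vanishes, and O = U₀. By Lemma 1(c), x is a conformal geodesic.
* Suppose U₀ is degenerate. Then ẋ is everywhere null, by Lemma 1(a). A degenerate hyperplane of ℝ^{2,2} contains exactly two totally null planes. By continuity, ⟨X,X′⟩ is parallel, so x is a null geodesic.

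Now consider a null chain. If ℓ ⊥ e, then ℓ = ℝX is parallel, so ẋ = 0. Otherwise U = U₀⊕ℓ. Then ℝX is immersed in ℙ(U₀) ≅ ℙ(U/ℓ), so ẋ ≠ 0. In case (ii), U₀ is nondegenerate, and x is a non-null conformal geodesic as above. In case (iii), U₀ = ⟨X,X′⟩ is totally null and parallel, so x is a null geodesic. ∎

*Proof of Theorem A(2).* Write v = λT + w with w ⊥ T. Then
$$v+e\equiv\hat w+e\pmod O,\qquad \hat w+e\perp O,\qquad h(\hat w+e,\hat w+e)=g(w,w)-1=-\varepsilon\lambda^2. \tag{8}$$

Suppose (x,v) is a chain or a null chain. Since O ⊂ U₀ has rank three, O = U₀. Hence E = 0 and U = O ⊕ ℝ(ŵ+e). As U is parallel, ŵ′ ∈ U∩e^⊥ = O. But ŵ′ ∈ O^⊥ by (3). Therefore ∇^⊥_T w = 0. By (8), λ² is constant, and so is λ.

Conversely, suppose E = 0 and v is Fermi–Walker parallel. By (3) and (8), U = O ⊕ ℝ(ŵ+e) is parallel and contains Π. The space O is the orthogonal sum of a hyperbolic plane and a line of sign ε. If λ ≠ 0, (8) shows that U has signature (2,2). If λ = 0, the radical of U is ℝ(ŵ+e), which lies in Π. Lemma 3 completes the proof. ∎

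## 4. Proof of Theorem B

### Structure equations

Let G, y^h and y^v be the tangent vectors to S on which (θ,ξ,ν) takes the values (1,0,0), (0,y,0) and (0,0,y). Let D be the connection on TS ≅ ℝ⊕Q⊕Q induced by ∇^⊥. We couple it to 𝒜 without changing notation. It preserves the three summands, and DG = 0.

Differentiating dπ = θv + ξ and ν = ∇v gives
$$d\theta=g(\nu\wedge\xi),\qquad d^\perp\xi=\theta\wedge\nu,\qquad d^\perp\nu=(\pi^*R)v.$$
These are the components of the torsion of D. Thus
$$\begin{aligned}\operatorname{Tor}(y^v,z^v)&=0,&\operatorname{Tor}(G,y^v)&=y^h,\\ \operatorname{Tor}(y^v,z^h)&=g(y,z)G,&\operatorname{Tor}(G,z^h)&=(R(v,z)v)^v.\end{aligned} \tag{9}$$
By the Gauss equation, the curvature F^⊥ of ∇^⊥ is the 𝔰𝔬(Q)-part of π\*R plus the form (ζ₁,ζ₂) ↦ ν(ζ₁)∧ν(ζ₂). Hence
$$\begin{gathered}F^\perp(y^v,z^v)=y\wedge z,\qquad F^\perp(G,z^v)=F^\perp(y^v,z^h)=0,\\ F^\perp(G,z^h)=W_v(z)+P(v)^\perp\wedge z.\end{gathered} \tag{10}$$

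Let F be the curvature of 𝒜. Its Bianchi identity reads
$$\sum_{\rm cyclic}\Bigl[(D_{\zeta_1}F)(\zeta_2,\zeta_3)+F(\operatorname{Tor}(\zeta_1,\zeta_2),\zeta_3)\Bigr]=0. \tag{11}$$
Adding a term γ(ξ) to 𝒜 does not change Hol_𝒜, and it changes F(G,z^v) by γ(z). We may therefore normalize 𝒜 so that
$$F(G,z^v)=0 .$$
By (10), ∇^⊥ is already normalized. Put
$$B(y,z)=F(y^v,z^v),\qquad C(y,z)=F(y^v,z^h),\qquad \beta(z)=F(G,z^h).$$

### The first variation

Let c be the tangent lift of a curve parametrized by arc length, so that ċ = G + a^v. Let V be the normal part of a variation field. Modulo ċ, the induced variation of c is δc = V^h + (∇^⊥_T V)^v. Let τ_t denote parallel transport along c. The standard variation formula for parallel transport is
$$\operatorname{Hol}^{-1}\delta\operatorname{Hol}=\int\tau_t^{-1}F(\dot c,\delta c)\,\tau_t\,dt .$$
Here F(ċ,δc) = β(V) + C(a,V) + B(a,∇^⊥_T V). Since V vanishes at the endpoints, integration by parts replaces this expression by
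$$\mathcal E(V)=\beta(V)+C(a,V)-(D_GB)(a,V)-(D_{a^v}B)(a,V)-B(\nabla^\perp_Ta,V). \tag{12}$$
So a curve is critical if and only if ℰ = 0 along it.

*Proof of Theorem B(1).* For ∇^⊥, formulas (10) and (12) give
$$\mathcal E(V)=V\wedge E+W_T(V). \tag{13}$$
Take dual bases (e_i), (e^i) of T^⊥. Since W is trace-free,
$$\sum_i\mathcal E(e_i)e^i=-(n-2)E .$$
Hence ℰ = 0 if and only if E = 0 and W_T = 0. ∎

The last identity also shows that, for arbitrary W, conformal geodesics are exactly the curves along which this trace of ℰ vanishes.

### The classification

**Lemma 4.** *Let y,z ∈ Q_v with y non-null. If y∧z lies in a proper ideal of 𝔰𝔬(Q_v), then y∧z = 0.*

*Proof.* If dim Q_v ≤ 3, the algebra is one-dimensional or simple. Otherwise, suppose y∧z ≠ 0. We may take z ⊥ y. The algebra 𝔰𝔬(y^⊥) acts irreducibly on y^⊥ ⊂ Q_v, so the ideal contains y∧y^⊥. This subspace generates 𝔰𝔬(Q_v), because [y∧z₁, y∧z₂] = −g(y,y)z₁∧z₂ for z₁,z₂ ⊥ y. This is a contradiction. ∎

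*Proof of Theorem B(2).*

**Step 1: the Euler–Lagrange conditions.** For every v ∈ Ω and a ∈ Q_v, there is a conformal geodesic with these initial data. Along it, ∇^⊥_T a = P(T)^⊥ and (12) vanishes. Separating the degrees in a gives
$$(D_{a^v}B)(a,\cdot)=0,\qquad C=D_GB,\qquad \beta(z)=B(P(v)^\perp,z). \tag{14}$$

**Step 2: B is parallel.** By (14), (D_{y^v}B)(z,w) is totally skew in y, z, w. By (11) on three vertical vectors, its cyclic sum vanishes. Hence D_{y^v}B = 0.

Next, (11) on (G,y^v,z^v) gives
$$(D_GB)(y,z)+C(y,z)-C(z,y)=0 .$$
Since C = D_G B is skew, this says 3C = 0. So C = 0 and D_G B = 0.

Finally, apply the Ricci identity to B on the pair (G,y^v). The two second derivatives vanish by what we have just proved. The curvature terms vanish because F(G,y^v) = 0 and F^⊥(G,y^v) = 0. Only the torsion term remains, and by (9) it gives D_{y^h}B = 0. Thus DB = 0.

**Step 3: B is a homomorphism.** Define a bundle map ρ from 𝔰𝔬(Q) to the adjoint bundle of 𝒜 by ρ(y∧z) = B(y,z). It is parallel, so
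$$[F(\zeta_1,\zeta_2),\rho(\sigma)]=\rho\bigl([F^\perp(\zeta_1,\zeta_2),\sigma]\bigr)\qquad\text{for all }\sigma\in\mathfrak{so}(Q). \tag{15}$$
Taking ζ₁ and ζ₂ vertical shows that ρ is a Lie algebra homomorphism on each fibre.

**Step 4: F = ρ(F^⊥).** Put Ψ = F − ρ(F^⊥). By (15), the values of Ψ commute with the image of ρ. By (10), (14) and C = 0,
$$\Psi(y^v,\cdot)=0,\qquad \Psi(G,z^h)=-\rho(W_v(z)).$$
So ρ(W_v(z)) lies in the centre of the image of ρ. If n ≥ 4, this image is semisimple or zero, and its centre is trivial. If n = 3, then W = 0. In both cases
$$\rho(W_v(z))=0,\qquad\text{and so}\qquad \Psi(G,\cdot)=0 .$$
Since ρ is parallel, Ψ also satisfies (11). On (G,y^v,z^h), that identity reduces by (9) to Ψ(y^h,z^h) = 0. Hence Ψ = 0.

**Step 5: the normal form.** Choose a local orthonormal frame of Q, and put 𝒜₀ = 𝒜 − ρ(ω^⊥). For a constant matrix σ,
$$d_{\mathcal A}\,\rho(\sigma)=\rho([\omega^\perp,\sigma])=[\rho(\omega^\perp),\rho(\sigma)].$$
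So ρ(σ) is 𝒜₀-parallel. It follows that F = F_{𝒜₀} + ρ(F^⊥), and therefore 𝒜₀ is flat. In a local 𝒜₀-parallel gauge, ρ is constant and 𝒜 = ρ(ω^⊥). Undoing the normalization restores the term γ(ξ).

If ρ = 0, then F = 0 and every curve is critical.

**Step 6: ρ ≠ 0 forces W = 0.** Since Ω is connected, ker ρ is a proper ideal at every point. Define J: Q_v → Q_v by Jy = W(v,y)v.

Move v within its fibre with velocity y. A ∇^⊥-parallel vector w then has ordinary derivative −g(w,y)v. Hence
$$\begin{aligned}g\bigl((D_{y^v}W_v)(z)w_1,w_2\bigr)={}&g(W(y,z)w_1,w_2)-g(w_1,y)\,g(W(v,z)v,w_2)\\&-g(w_2,y)\,g(W(v,z)w_1,v).\end{aligned}$$
For z = y, this says (D_{y^v}W_v)(y) = y∧Jy.

Differentiating ρ∘W_v = 0 therefore gives ρ(y∧Jy) = 0. By Lemma 4, every non-null y is an eigenvector of J. So J is scalar, and since it is trace-free, J = 0.

Thus, at each point of π(Ω), we have g(W(v,y)v,y) = 0 for all y and for all v in a nonempty open cone. This expression is polynomial in v, so it vanishes for all v. An algebraic curvature tensor with this property is zero. Hence W = 0 on π(Ω).

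Finally, by (13) and Step 5, the Euler–Lagrange expression is ρ(V∧E). If it vanishes for all V, Lemma 4 gives V∧E = 0 for all non-null V. As n−1 ≥ 2, this forces E = 0. ∎

## 5. Proof of Theorem C

### Quaternionic tractors

The canonical Cartan geometry of M has group PSp(k+1,1). Locally, or over an interval or rectangle mapped into M, it gives a right ℍ-vector bundle ℋ with a connection, a parallel Hermitian form h of signature (k+1,1), and a null quaternionic line subbundle L. Our convention is $h(y\alpha,z\beta)=\bar\alpha\,h(y,z)\,\beta$.

For a nonvanishing section p of L, differentiation of p identifies
$$T_xM\cong\{y\in\mathcal H_x:\operatorname{Re}h(p,y)=0\}/L_x .$$
The distribution 𝒟 corresponds to h(p,y) = 0. By §2, qc circles are locally the curves with
$$L(t)=(p+tw)\mathbb H,\qquad p,w\text{ parallel and null},\quad h(p,w)\in\operatorname{Im}\mathbb H\setminus\{0\}.$$
The corresponding element of 𝔤₋₂ sends p to w, and kills w and the orthogonal complement of pℍ + wℍ.

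We use the following result of Alt [A1, A2]; see also [CS, §4.5.5]. The twistor space Z is the bundle of complex lines in L. Its normal CR tractor bundle and connection are the pullbacks of those of ℋ, with h_ℂ the complex part of h.

By [CG], the pullback of (ℋ, Re h) is then the normal conformal tractor bundle of the Fefferman space of Z. Every real line in L is the line ℝX at some point of that space. So (2) shows that *the curvature of ℋ annihilates L*.

### Projections and lifts

*Proof of (1).* By (4), a chain or null chain is locally (p+tw)ℂ, with p and w null and h(p,w) imaginary. If h(p,w) ≠ 0, the projection is a qc circle. If h(p,w) = 0, then pℍ + wℍ is totally null. The signature forces w ∈ pℍ. So L is parallel and the projection is constant. ∎

*Proof of (2).* The circle (p+tw)ℍ has the lifts (p+tw)qℂ, for q ∈ ℍ∖{0}. They have the form (4), and one passes through each point of each fibre. Such a lift is a null chain exactly when $\bar q\,h(p,w)\,q$ has zero i-component. This condition defines a great circle in ℍ^×/ℂ^× = S².

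For uniqueness, let (p+tw)ℂ and (p̃+sw̃)ℂ be two lifts through the same point at t = s = 0. After multiplying p̃ and w̃ by a common complex number, we may assume p̃ = p. Both lifts span the same quaternionic plane, so w̃ = wα + pβ with α ≠ 0.

The equality p + sw̃ = (p+tw)μ gives μ = 1 + sβ and sα = t(1+sβ). Hence (1+sβ)α⁻¹ is real for all small s ≠ 0. It follows that α, β and μ are real, so the lifts coincide. By uniqueness, the local lifts patch along the whole circle. ∎

### The functional

Let x be nowhere tangent to 𝒟. For a nonvanishing section p of L along x, the quaternion h(p,p′) is imaginary and nonzero. Replacing p by pq changes it to $\bar q\,h(p,p')\,q$. We can therefore impose h(p,p′) = i, which determines p up to p ↦ pe^{iφ(t)}. Define
$$\mathcal L(x)=\int h(p',p')\,dt,\qquad\text{where } h(p,p')=i. \tag{16}$$

The change p ↦ pe^{iφ} adds the total derivative 2φ̇ to the integrand. An orientation-preserving reparametrization rescales p by a real factor and leaves the 1-form h(p′,p′)dt unchanged. So (16) is an invariant second-order variational problem for unparametrized curves, defined up to boundary terms. It is the Kropina length [CMMM] of the canonical lift pℂ, which is how Marugame constructs his functional in dimension three.

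*Proof of (3).* Choose φ so that h(p′,p′) = 0 along x. Differentiating h(p,p′) = i then gives
$$h(p,p'')=0 .$$
Take a compactly supported variation x_s. Choose normalized sections p_s, with p₀ = p and p_s = p near the endpoints. Put y = ∇̄_s p_s at s = 0.

The curvature annihilates L, so ∇̄_s∇̄_t p_s = ∇̄_t∇̄_s p_s. Hence
$$\delta\mathcal L=2\int\operatorname{Re}h(y',p')\,dt=-2\int\operatorname{Re}h(y,p'')\,dt .$$
Since h(p,p″) = 0, the last integrand depends only on y mod L. This class is the variation field of x. It is an arbitrary compactly supported section of {y : Re h(p,y) = 0}/L. As Re h is nondegenerate, x is critical if and only if
$$p''\in\mathbb Rp .$$

If this holds, the real plane ⟨p,p′⟩ is parallel. At any t₀ it is spanned by the null vectors p(t₀) and p′(t₀), whose product is i. So x is a qc circle.

Conversely, let (p₀+tw)ℍ be a qc circle. Choose a constant q with $\bar q\,h(p_0,w)\,q=i$. Then p = (p₀+tw)q satisfies h(p,p′) = i, h(p′,p′) = 0 and p″ = 0. Criticality is a local condition, so the circle is critical. ∎
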